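\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newtheorem*{qtheorem}{Theorem}

\newcommand{\acal}{{\mathcal A}}
\newcommand{\bcal}{{\mathcal B}}
\newcommand{\dcal}{{\mathcal D}}
\newcommand{\ecal}{{\mathcal E}}
\newcommand{\fcal}{{\mathcal F}}
\newcommand{\jcal}{{\mathcal J}}
\newcommand{\pcal}{{\mathcal P}}
\newcommand{\tcal}{{\mathcal T}}
\newcommand{\zcal}{{\mathcal Z}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\setm}{\setminus}
\newcommand{\empt}{\emptyset}
\newcommand{\subs}{\subset}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Resolvability vs. local connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A crowded locally connected space is known to be $\omega$-resolvable
if it is regular and $\cont$-resolvable if it is Tychonov. We prove,
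in ZFC, that both bounds are exact and that nothing remains of them
for Hausdorff spaces. There are connected and locally connected
spaces of arbitrarily large dispersion character that are,
respectively, Urysohn and irresolvable, regular and not
$\omega_1$-resolvable, Tychonov and not $\cont^+$-resolvable. This
solves a problem of Padmavally from 1953 and answers questions of
Juh\'asz and van Mill and of Lipin.
\end{abstract}

\maketitle

For a cardinal $\kappa$, a space is {\em $\kappa$-resolvable} if it
can be split into $\kappa$ dense subsets, and it is {\em irresolvable}
if it cannot be split even into two. The number of pieces is at most
the {\em dispersion character} $\Delta(X)$, the least size of a
non-empty open subset of $X$. When this bound is attained, $X$ is
{\em maximally resolvable}. If we only ask for $\kappa$ dense sets
whose pairwise intersections are nowhere dense, we get the notion of
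an {\em almost $\kappa$-resolvable} space. A space without isolated
points is {\em crowded}, a space whose distinct points have disjoint
closed neighbourhoods is {\em Urysohn}, and regular spaces are assumed
to be $T_1$.

Juh\'asz, Shelah, and Soukup \cite{JShS} showed that a space of
dispersion character $\kappa$ may be almost $2^\kappa$-resolvable
without being $\omega_1$-resolvable. Their spaces, built by the method
of $\dcal$-forced topologies from \cite{d-forced}, are 0-dimensional.
At the opposite extreme, a supply of connected open sets tends to
produce disjoint dense sets, because a connected set has to cross the
boundary of any open set that splits it. Padmavally \cite{Pad} found a
connected irresolvable Hausdorff space in 1953, and the corresponding
local question goes back to the same paper. (See \cite{Co}, and the
survey \cite{Pav} for the background.)

\begin{problem}\label{pr:pad}
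Is every crowded locally connected Hausdorff space resolvable?
\end{problem}

Under stronger separation axioms the answer is affirmative. Part (a)
of the next result is due to Costantini \cite{Co}. Part (b) is proved
by Juh\'asz and van Mill in \cite{JvM}, where the earlier
contributions of Yaschenko and of Dehghani and Karavan are also
described.

\begin{qtheorem}
Let $X$ be crowded and locally connected.
\begin{enumerate}[(a)]
\item If $X$ is regular then it is $\omega$-resolvable.
\item If continuous real functions separate the points of $X$, in
particular if $X$ is Tychonov, then it is $\cont$-resolvable.
\end{enumerate}
\end{qtheorem}

It was not known whether (a) can be improved. The following is
\cite[Problem 3.1]{JvM}.

\begin{problem}\label{pr:jvm}
Is every crowded locally connected regular space
$\omega_1$-resolvable?
\end{problem}

The best negative results so far are those of Lipin \cite{Li}. From
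$2^{\omega_1}=2^{\omega_2}$ he obtained a connected regular space of
dispersion character $\omega_2$ that is not $\omega_2$-resolvable, and
from $2^{\cont}=2^{\cont^+}$ a locally connected Tychonov space of
dispersion character $\cont^+$ that is not $\cont^+$-resolvable. Among
other things he asked:

\begin{problem}\label{pr:lip}
Is it consistent that all locally connected Tychonov (or even regular)
spaces are maximally resolvable?
\end{problem}

We answer all three questions in the negative, with no assumptions
beyond ZFC. In the first theorem the value $\kappa=\omega$ is allowed.

\begin{theorem}\label{tm:T2}
For every strong limit cardinal $\kappa$ of countable cofinality there
is a connected, locally connected, irresolvable Urysohn space $X$ with
$|X|=\Delta(X)=2^\kappa$.
\end{theorem}

The other two examples also have the feature that distinguishes the
spaces of \cite{JShS}: they are as almost resolvable as possible.

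\begin{theorem}\label{tm:T3}
For every uncountable cardinal $\kappa$ there is a connected, locally
connected regular space $X$ with $|X|=\Delta(X)=\kappa$ that is almost
$2^\kappa$-resolvable but not $\omega_1$-resolvable. Moreover, all
continuous real functions on $X$ are constant.
\end{theorem}

\begin{theorem}\label{tm:Tych}
For every infinite cardinal $\kappa=\kappa^\omega$ there is a
connected, locally connected Tychonov space $X$ with
$|X|=\Delta(X)=\kappa$ that is almost $2^\kappa$-resolvable but not
$\cont^+$-resolvable.
\end{theorem}

The three proofs follow one plan. We single out a family $\pcal$ of
sets, typically nowhere dense, such that connectedness is guaranteed
as long as the members of $\pcal$ stay non-empty. Then we discard as
many subsets as this requirement allows. The second step is done by a
maximal filter of dense sets, a classical tool of the subject (cf.
\cite{El}), applied to the auxiliary topology generated by $\pcal$. We
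recall it in the form in which it will be used.

\begin{lemma}\label{lm:filter}
Let $\pcal$ be a family of non-empty subsets of a set $S$ such that
the intersection of two members of $\pcal$ is either empty or in
$\pcal$. Call a set {\em large} if it meets every member of $\pcal$.
Then any filter of large sets extends to a filter $\fcal$ of large
sets with the following property. For each $A\subs S$ there is
$O\in\fcal$ such that every point of $O$ lies in some $P\in\pcal$
satisfying $P\cap O\subs A$ or $P\cap O\subs S\setm A$.
\end{lemma}

\begin{proof}
Take a maximal extension $\fcal$ consisting of large sets. Given $A$,
let $\acal$ be a maximal disjoint family of sets $P\in\pcal$ for which
there is $O_P\in\fcal$ with $P\cap O_P\subs A$. Let $\acal'$ consist
of the members of $\pcal$ that miss $\bigcup\acal$, and put
\[
O=\bigcup\{P\cap O_P:P\in\acal\}\cup
\Bigl(\bigcup\acal'\setm A\Bigr).
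\]
Consider any $O'\in\fcal$ and $R\in\pcal$. If $R$ meets some
$P\in\acal$ then $R\cap P\in\pcal$, so $R\cap P$ meets $O_P\cap O'$.
Otherwise $R\in\acal'$, and $R\cap O'\not\subs A$ by the maximality of
$\acal$. In both cases $R$ meets $O\cap O'$. Hence $O\in\fcal$ by the
maximality of $\fcal$, and the members of $\acal\cup\acal'$ cover $O$
in the required way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:T2}]
Fix cardinals $2\le\kappa_0<\kappa_1<\dots$ with supremum $\kappa$,
so that $\prod_n\kappa_n=2^\kappa$. We write $+$ for symmetric
difference and consider the group $\Gamma=[\kappa]^{<\omega}$ with its
subgroups $\Gamma_n=\{s\in\Gamma:s\cap\kappa_n=\empt\}$. The uniform
ultrafilters on $\Gamma$ that contain every $\Gamma_n$ form a
non-empty closed subsemigroup of $\beta\Gamma$. By the
Ellis--Numakura lemma (see \cite{HS}) one of them, say $p$, is
idempotent. If $\forall^p r$ abbreviates ``for all $r$ in some member
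of $p$'', this means that
\[
\forall^p r\ (r\in A)\iff \forall^p r\ \forall^p r'\ (r+r'\in A)
\]
for each $A\subs\Gamma$.

The group $\Gamma$ acts by translations both on $\Gamma$ and on
$[\Gamma]^2$. For a subset $B$ of either of these two sets let
\[
B^*=\{u:\forall^p r\ (u+r\in B)\},
\]
and call $B$ {\em $p$-open} if $B\subs B^*$. By idempotence, $u\in B^*$
implies $\forall^p r\ (u+r\in B\cap B^*)$. Therefore
\begin{equation}\label{eq:star}
\text{$B^*$ and $B\cap B^*$ are $p$-open, and if $B^*\ne\empt$ then
$B\cap B^*\ne\empt$.}
\end{equation}

Let $K$ be the graph on $\Gamma$ in which $s$ and $t$ are adjacent if
one of them is obtained from the other by deleting a non-empty set of
its consecutive elements. The {\em length} of an edge $\{s,t\}$ is
$s+t$; it is preserved by translations. A subgraph $G$ of $K$, not
necessarily induced, is called {\em open} if
\begin{enumerate}[(i)]
\item for every vertex $s$ of $G$ we have
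$\forall^p r\ (\{s,s+r\}$ is an edge of $G)$,
\item the set of edges of $G$ is $p$-open.
\end{enumerate}
The graph $K$ is connected, and it is open because $\Gamma_n\in p$ for
all $n$. The vertex set of an open graph is $p$-open, and a non-empty
open graph has an edge. It is immediate that each of the following
operations leads from open graphs to open graphs: intersecting two
graphs; taking the subgraph induced by a $p$-open set of vertices;
taking a connected component; and, for a fixed $g$, deleting those
edges of length $g$ that lie outside a given $p$-open set of edges.

The points of our space will be ``limits of edges''. A {\em thread} is
a triple $x=\langle g_x,z_x,\langle G^x_n:n<\omega\rangle\rangle$ such
that $z_x\subs\kappa$, the $G^x_n$ form a decreasing sequence of
connected open graphs, each $G^x_n$ has an edge of length $g_x$, and
all vertices of $G^x_n$ belong to the set
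\[
T^x_n=\bigl\{s\in\Gamma: s\cap\kappa_n\in
\{z_x\cap\kappa_n,\ (z_x+g_x)\cap\kappa_n\}\bigr\}.
\]
Note that each $z_x\cap\kappa_n$ is then finite. Call
$\langle g,G\rangle$ a {\em task} if $G$ is an open graph having an
edge of length $g$.

\begin{claim}\label{cl:threads}
For every task $\langle g,G\rangle$ there are $2^\kappa$ threads $x$,
with pairwise distinct $z_x$, such that $g_x=g$ and $G^x_0\subs G$.
\end{claim}

\begin{proof}[Proof of the Claim]
If $\{s,s+g\}$ is an edge of an open graph $H$ and $m<\omega$, let
$H(s,m)$ be the component of $s$ in the subgraph of $H$ induced by the
vertices that agree with $s$ or with $s+g$ below $\kappa_m$. This is a
connected open graph containing the edge $\{s,s+g\}$.

For $u\in\bigcup_n\prod_{i<n}\kappa_i$ we define $s_u$, $m_u$, and
$G_u$ by recursion. Start with any edge $\{s_\empt,s_\empt+g\}$ of
$G$, with $m_\empt=0$, and with $G_\empt=G(s_\empt,0)$. If $u$ has
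length $n$ and has been treated, the set
\[
R=\{r\in\Gamma_{m_u}:\{s_u+r,\ s_u+r+g\}\text{ is an edge of }G_u\}
\]
is in $p$, hence has size $\kappa$. So for some $m>m_u$ there are
distinct $r_i\in R$, for $i<\kappa_n$, all included in $\kappa_m$. For
$v=u^\frown i$ put $s_v=s_u+r_i$, $m_v=m$, and $G_v=G_u(s_v,m)$.

Each $b\in\prod_n\kappa_n$ now yields a thread with the graphs
$G_{b\restriction n}$ and the set
$z=\bigcup_n(s_{b\restriction n}\cap\kappa_{m_{b\restriction n}})$.
Different branches $b$ give different sets $z$.
\end{proof}

There are at most $2^\kappa$ tasks, and a subset of $\kappa$ has only
$\kappa$ finite modifications. Thus, by a recursion of length
$2^\kappa$ using Claim \ref{cl:threads}, we can choose a set $X$ of
$2^\kappa$ threads such that each task $\langle g,G\rangle$ has
$2^\kappa$ threads $x\in X$ with $g_x=g$ and $G^x_0\subs G$, and
\begin{equation}\label{eq:tails}
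\text{$z_x$ and $z_x+z_y$ are infinite for all distinct $x,y\in X$.}
\end{equation}
For an open graph $G$ and a task $\langle g,G\rangle$ we put
\[
\wh G=\{x\in X: G^x_n\subs G\text{ for some }n\},\qquad
P(g,G)=\{x\in\wh G:g_x=g\}.
\]
Then $|P(g,G)|=2^\kappa$. If $P(g,G)$ meets $P(g',G')$ then $g=g'$,
the pair $\langle g,G\cap G'\rangle$ is a task, and the intersection
equals $P(g,G\cap G')$. So Lemma \ref{lm:filter} applies to the family
$\pcal$ of all sets $P(g,G)$ and the filter of complements of sets of
size less than $2^\kappa$. Let $\fcal$ be the resulting filter.

We topologize $X$ by the base of all sets $\wh G\cap O$, where $G$ is
an open graph and $O\in\fcal$. If $G$ is non-empty then such a set has
size $2^\kappa$, so $\Delta(X)=2^\kappa$. The sets $\wh{G^x_n}\cap O$
with $n<\omega$ and $x\in O\in\fcal$ form a neighbourhood base at $x$.

\begin{claim}
$X$ is Urysohn.
\end{claim}

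\begin{proof}[Proof of the Claim]
Let $x\ne y$, let $z\in\{z_x,z_x+g_x\}$, and let
$z'\in\{z_y,z_y+g_y\}$. By \eqref{eq:tails} the sets $z$, $z'$, and
$z+z'$ are cofinal in $\kappa$. By symmetry assume that $z'\setm z$ is
cofinal, and pick $\alpha<\beta<\gamma$ with
$\alpha,\gamma\in z'\setm z$ and $\beta\in z$. If $\kappa_n>\gamma$
and $s,t\in\Gamma$ agree below $\kappa_n$ with $z,z'$ respectively,
then $s$ and $t$ are neither equal nor adjacent in $K$. Hence we can
fix $n$ such that $T^x_n$ and $T^y_n$ are disjoint and no edge of $K$
joins them.

Suppose that $w$ is in the closures of both $\wh{G^x_n}$ and
$\wh{G^y_n}$. Then $G^w_n$ has a vertex in $T^x_n$ and a vertex in
$T^y_n$. Take an edge of $G^w_n$ of length $g_w$. Every vertex of
$G^w_n$ agrees below $\kappa_n$ with one of its two ends. So this edge
joins $T^x_n$ to $T^y_n$, which is impossible.
\end{proof}

\begin{claim}
If $G$ is a connected open graph and $O\in\fcal$ then $\wh G\cap O$ is
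connected. Consequently, $X=\wh K$ is connected and locally connected.
\end{claim}

\begin{proof}[Proof of the Claim]
Assume that $\wh G\cap O$ is the disjoint union of non-empty open sets
$U_0$ and $U_1$. Let $C_i$ be the set of all vertices of those open
graphs $H\subs G$ for which $\wh H\cap O'\subs U_i$ holds with some
$O'\in\fcal$. Then $C_0$ and $C_1$ are $p$-open. They are disjoint,
since $\wh H\cap\wh{H'}$ meets every member of $\fcal$ whenever $H$
and $H'$ have a common vertex. Moreover,
\begin{equation}\label{eq:side}
\text{if $x\in U_i$ then for all large $n$ the vertices of $G^x_n$ lie
in $C_i$.}
\end{equation}
In particular, both $C_i$ are non-empty, and every non-empty open
subgraph of $G$ has a vertex in $C_0\cup C_1$.

Let $B$ be the set of vertices of $G$ outside $C_0\cup C_1$. Then
$B^*=\empt$, for otherwise $B\cap B^*$ would induce a non-empty open
subgraph of $G$, by \eqref{eq:star}. So every vertex of $G$ belongs to
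exactly one of $C_0^*$ and $C_1^*$, and both cases occur. As $G$ is
connected, some edge of $G$ joins $C_0^*$ to $C_1^*$. A suitable
translate of it is an edge of $G$ joining $C_0$ to $C_1$. Let $g$ be
its length.

Delete from $G$ all edges of length $g$ except those that join $C_0$
to $C_1$. The remaining graph $H$ is open and $\langle g,H\rangle$ is
a task, so there is a point $x\in P(g,H)\cap O\subs U_0\cup U_1$. For
all large $n$ the graph $G^x_n$ is included in $H$ and has an edge of
length $g$, hence it has vertices in both $C_0$ and $C_1$. This
contradicts \eqref{eq:side}.
\end{proof}

\begin{claim}
$X$ is irresolvable.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $X=A_0\cup A_1$ be a partition. We show that one of the pieces has
non-empty interior. Let $O\in\fcal$ be given for $A_0$ by Lemma
\ref{lm:filter}. Say that a task $\langle g,G\rangle$ has {\em colour}
$i$ if $P(g,G)\cap O\subs A_i$. Let $F_i$ be the set of all edges of
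length $g$ of $G$, where $\langle g,G\rangle$ ranges over the tasks of
colour $i$. The sets $F_0$ and $F_1$ are $p$-open, and they are
disjoint because $O$ is large. By the choice of $O$,
\begin{equation}\label{eq:colour}
\begin{gathered}
\text{if $x\in O\cap A_i$ then for all large $n$}\\
\text{the edges of $G^x_n$ of length $g_x$ lie in $F_i$.}
\end{gathered}
\end{equation}

Let $B$ be the set of edges of $K$ outside $F_0\cup F_1$, and assume
that $B^*\ne\empt$. By \eqref{eq:star} the $p$-open set $B\cap B^*$
contains an edge, say of length $g$. Deleting from $K$ the edges of
length $g$ that are not in $B\cap B^*$, we get a task
$\langle g,H\rangle$, and any point of $P(g,H)\cap O$ violates
\eqref{eq:colour}. So $B^*=\empt$, and every edge of $K$ belongs to
exactly one of $F_0^*$ and $F_1^*$.

It follows that $\Gamma$ is the union of the two sets
\[
V_i=\{s\in\Gamma:\forall^p r\ (\{s,s+r\}\in F_i^*)\},\qquad i<2.
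\]
Fix $i$ with $V_i^*\ne\empt$. Let $G$ be the graph with vertex set
$V_i\cap V_i^*$ whose edges are the edges of $K$ between these vertices
that belong to $F_i^*$. By \eqref{eq:star} and the definition of
$V_i$, the graph $G$ is non-empty and open. If
$x\in\wh G\cap O\cap A_j$ then, by \eqref{eq:colour}, $G$ has an edge
in $F_j\subs F_j^*$, and so $j=i$. Thus $A_i$ includes the non-empty
open set $\wh G\cap O$.
\end{proof}

The last three claims prove the theorem.
\end{proof}

The remaining two spaces are dense subspaces of large powers, supplied
by the next lemma. Its proof makes unwanted sets nowhere dense by
altering the members of an independent family. This is the idea behind
$\dcal$-forced spaces \cite{d-forced}, and it was carried over to
powers of arbitrary spaces in \cite{Li}. The device that secures almost
resolvability is adapted from \cite{JShS}. What is important for us is
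that the subspace still meets a prescribed family of nowhere dense
sets.

Let $M$ be a $T_1$ space, let $o\in M$, and let $\tcal$ be an infinite
partition of $M$ such that $\{o\}\in\tcal$ and every non-empty open set
includes a member of $\tcal$. Let $\jcal$ be an ideal on $M$ with
$\jcal\cap\tcal=\empt$, and let $\sigma\in\{\omega,\omega_1\}$. Given
$\kappa$, a {\em pattern} is a partial function $\varepsilon$ from
$2^\kappa$ to $\tcal$ such that $|\varepsilon|<\sigma$ and all but
finitely many of its arguments have the value $\{o\}$.

\begin{lemma}\label{lm:power}
If $\kappa$ is uncountable and $|M|\le\kappa=\kappa^{<\sigma}$ then
$M^{2^\kappa}$ has a dense subspace $X$ with $|X|=\Delta(X)=\kappa$
such that
\begin{enumerate}[(A)]
\item for each pattern $\varepsilon$ and each $N\in\jcal$ there is
$x\in X$ with $x(\alpha)\in\varepsilon(\alpha)\setm N$ for all
$\alpha\in\operatorname{dom}\varepsilon$,
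\item $X$ is almost $2^\kappa$-resolvable,
\item $X$ is not $(|\tcal|^{<\sigma})^+$-resolvable.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\kappa^{<\sigma}=\kappa$, the Engelking--Kar\l owicz theorem
\cite{EK} gives functions $g_\alpha:\kappa\to M$ and
$d_\alpha:\kappa\to2$, for $\alpha<2^\kappa$, such that any assignment
of values to fewer than $\sigma$ of them is realized at $\kappa$
points. This remains true if each function is changed at two points,
so we may assume that $\{g_\alpha:\alpha<\kappa\}$ separates the points
of $\kappa$. Put $D_\beta=d_\beta^{-1}\{1\}$.

For a pattern $\varepsilon$ and a finite partial function $\eta$ from
$2^\kappa$ to $2$ let
\[
P(\varepsilon,\eta)=
\bigcap_{\alpha\in\operatorname{dom}\varepsilon}
g_\alpha^{-1}[\varepsilon(\alpha)]\ \cap
\bigcap_{\beta\in\operatorname{dom}\eta}d_\beta^{-1}\{\eta(\beta)\}.
\]
These sets form a family $\pcal$ as in Lemma \ref{lm:filter}. Consider
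the filter generated by the complements of the sets of size less than
$\kappa$ and of the sets $g_\alpha^{-1}[N]$ with $N\in\jcal$. It
consists of large sets, because no member of $\tcal$ is in $\jcal$.
Extend it to $\fcal$ by Lemma \ref{lm:filter}, and put
\[
\zcal=\{\kappa\setm O:O\in\fcal\}\cup
\{D_\gamma\cap D_\delta:\gamma<\delta<2^\kappa\}.
\]
List $\zcal$ as $\{Z_\alpha:\alpha<2^\kappa\}$, repeating each member
infinitely often, so that $Z_\alpha=\empt$ for $\alpha<\kappa$. Define
\[
f_\alpha(\xi)=
\begin{cases}
o&\text{if }\xi\in Z_\alpha,\\
g_\alpha(\xi)&\text{otherwise.}
\end{cases}
\]
The map $\xi\mapsto\langle f_\alpha(\xi):\alpha<2^\kappa\rangle$ is
one-to-one. We let $X$ be its range and identify $X$ with $\kappa$.

Fix a pattern $\varepsilon$, a set $N\in\jcal$, and $\beta<2^\kappa$.
Let $F$ be the finite set of those
$\alpha\in\operatorname{dom}\varepsilon$ for which
$\varepsilon(\alpha)\ne\{o\}$. Define $\eta$ by putting
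$\eta(\beta)=1$ and, for each $\alpha\in F$ with $Z_\alpha$ of the form
$D_\gamma\cap D_\delta$, giving the value $0$ to one of
$\gamma,\delta$ that differs from $\beta$. Choose $O\in\fcal$ that
misses the remaining sets $Z_\alpha$ with $\alpha\in F$, as well as
$g_\alpha^{-1}[N]$ for all $\alpha\in F$. The set
$P(\varepsilon,\eta)\cap O$ has size $\kappa$ and is included in
$D_\beta$. On this set $f_\alpha=g_\alpha$ for all
$\alpha\in\operatorname{dom}\varepsilon$: for $\alpha\in F$ because
$Z_\alpha$ has been avoided, and for the other $\alpha$ because both
functions take the value $o$. As $o\notin N$, every point of this set
is as required in (A).

In particular, each $D_\beta$ meets each non-empty open subset of
$M^{2^\kappa}$ in $\kappa$ points. So $X$ and all the $D_\beta$ are
dense, and $\Delta(X)=\kappa$. Every $Z\in\zcal$ is nowhere dense in
$X$. Indeed, a basic open set leaves free some coordinate $\alpha$
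with $Z_\alpha=Z$, and the additional requirement $x(\alpha)\ne o$
defines a non-empty open subset of it that misses $Z$. This gives (B).

Finally, let $A$ be dense in $X$. Then $A$ meets every member of
$\fcal$, so Lemma \ref{lm:filter} yields $\varepsilon_A$, $\eta_A$, and
$O_A\in\fcal$ with $P(\varepsilon_A,\eta_A)\cap O_A\subs A$. By the
$\Delta$-system lemma, among any $(|\tcal|^{<\sigma})^+$ dense sets
there are two, $A$ and $A'$, for which
$\varepsilon_A\cup\varepsilon_{A'}$ and $\eta_A\cup\eta_{A'}$ are
functions. Then $A\cap A'\ne\empt$ because $O_A\cap O_{A'}$ is large,
and (C) follows.
\end{proof}

For Theorem \ref{tm:T3} we need a factor $M$ whose connectedness is
witnessed by only countably many sets. We get it by applying the
machine of Jones \cite{Jo} to a Luzin family, and then attaching copies
of the result over and over, in the manner of Hewitt \cite{He}.

\begin{lemma}\label{lm:M}
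There is a regular space $M$ of size $\omega_1$ with a countable dense
set $D$, a partition $\ecal$ of $M\setm D$ into countably many
uncountable sets, and a base $\bcal$ containing $M$, such that the
following holds. Whenever $B\in\bcal$ and $d,d'\in B\cap D$ are
distinct, there are sets $E_k\in\ecal$, for $k\in\mathbb Z$, all
included in $B$, such that
\begin{enumerate}[(a)]
\item each neighbourhood of $d$ includes $E_{-k}$, and each
neighbourhood of $d'$ includes $E_k$, for all large $k$,
\item an uncountable subset of $E_k$ and an uncountable subset of
$E_{k+1}$ never have disjoint neighbourhoods.
\end{enumerate}
\end{lemma}

\begin{proof}
By a theorem of Luzin \cite{Lu} there is an almost disjoint family
$\{a^i_\xi:\xi<\omega_1,\ i<2\}$ of infinite subsets of $\omega$ such
that no set almost includes uncountably many of its members while being
almost disjoint from uncountably many others. Let $J$ consist of the
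isolated points $\mathbb Z\times\omega$ and the disjoint sets
$E_k=\{e_{k,\xi}:\xi<\omega_1\}$ for $k\in\mathbb Z$. A basic
neighbourhood of $e_{k,\xi}$ consists of this point and a cofinite part
of
\[
(\{k\}\times a^0_\xi)\cup(\{k-1\}\times a^1_\xi).
\]
Then $J$ is Hausdorff, has a base of compact open sets, and satisfies
(b). Let $h$ take the value $k$ on $E_k$ and $k+\frac12$ on
$\{k\}\times\omega$. For each integer $m$ the sets $\{h<m\}$ and
$\{h>m\}$ are open.

Let $M_0=D_0$ be a discrete space with two points. Given $M_n$ and its
countable subset $D_n$, form $M_{n+1}$ by adding a new copy $J(d,d')$
of $J$ for every ordered pair of distinct points $d,d'\in D_n$, whether
or not this pair was used before. Form $D_{n+1}$ by adding to $D_n$ the
isolated points of the new copies. For $A\subs M_n$ and $m\ge1$ let
$A^{(m)}\subs M_{n+1}$ consist of $A$ and the following part of each
new copy $J(d,d')$:
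\begin{itemize}
\item all of it, if $d,d'\in A$, and none of it, if $d,d'\notin A$;
\item $\{h<-m\}$, if only $d$ is in $A$;
\item $\{h>m\}$, if only $d'$ is in $A$.
\end{itemize}
Define $A^{[m]}$ in the same way, with non-strict inequalities. Both
operations are monotone in $A$, we have
$A^{(m+1)}\subs A^{[m+1]}\subs A^{(m)}$, and disjoint sets have
disjoint extensions of either kind. As a base of $M_{n+1}$ we take the
open subsets of the new copies together with the sets $U^{(m)}$, where
$U$ is open in $M_n$ and $m\ge1$. Then $M_n$ is a closed subspace of
$M_{n+1}$ and the new copies are open subspaces.

If $F$ is closed in $M_n$ then $F^{[m]}$ is closed in $M_{n+1}$, since
it misses $(M_n\setm F)^{(1)}$ and has closed trace on each new copy.
Assume that $M_n$ is regular. A compact subset of a new copy $J(d,d')$
is closed in $M_{n+1}$, because $h$ is bounded on it and each point of
$M_n$ has a neighbourhood in $M_n$ omitting $d$ or $d'$. So $M_{n+1}$
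is $T_1$ and is regular at the new points. If $x\in U$ with $U$ open in
$M_n$, take an open $W$ and a closed $F$ in $M_n$ with
$x\in W\subs F\subs U$. Then
\begin{equation}\label{eq:reg}
x\in W^{(m+1)}\subs F^{[m+1]}\subs U^{(m)}.
\end{equation}
Thus, by induction, all the $M_n$ are regular.

Put $M=\bigcup_nM_n$ and $D=\bigcup_nD_n$, and let $\ecal$ consist of
the sets $E_k$ of all the copies. For $A\subs M_n$ let $A^{(m,\infty)}$
and $A^{[m,\infty]}$ be the unions of the sets obtained by iterating
the respective operation through all later stages. Let $\bcal$ consist
of the sets $U^{(m,\infty)}$, where $U$ is open in some $M_n$. By
monotonicity $\bcal$ is a base of a $T_1$ topology in which each $M_n$
is a subspace. Clearly, $M=M_0^{(1,\infty)}\in\bcal$ and $D$ is dense.
If $F$ is closed in $M_n$ then $F^{[m,\infty]}$ is closed in $M$: for
$l\ge n$ its trace $F_l$ on $M_l$ is closed, and it misses
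$(M_l\setm F_l)^{(1,\infty)}$. If $x\in U^{(m,\infty)}$ then, passing
to a later stage, we may assume that $x\in U$. So the iterated form of
\eqref{eq:reg} shows that $M$ is regular.

Finally, let $d,d'\in U^{(m,\infty)}\cap D$ be distinct. Again we may
assume that $d,d'\in U\subs M_n$. Then the copy $J(d,d')$ added to
$M_n$ is included in $U^{(m,\infty)}$, and its sets $E_k$ satisfy (a)
and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:T3}]
Take $M$, $D$, $\ecal$, and $\bcal$ from Lemma \ref{lm:M}. Apply Lemma
\ref{lm:power} with any $o\in D$ and with
\[
\tcal=\{\{d\}:d\in D\}\cup\ecal,\qquad
\jcal=[M\setm D]^{\le\omega},\qquad \sigma=\omega.
\]
The resulting space $X$ is regular and almost $2^\kappa$-resolvable. As
$\tcal$ is countable, $X$ is not $\omega_1$-resolvable.

Let $B=\prod_{\alpha<2^\kappa}B_\alpha$, where the $B_\alpha$ are
non-empty members of $\bcal$ and all but finitely many equal $M$. It
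remains to show that every continuous $\varphi:X\cap B\to\mathbb R$ is
constant, for then all the sets $X\cap B$, including $X$ itself, are
connected. By a {\em box} we mean a non-empty basic open set of a
product. An inequality for $\varphi$ is said to hold on a box if it
holds at the points of $X$ in it.

\begin{claim}\label{cl:move}
Fix $\alpha$ and write $B=Y\times B_\alpha$. Let $V\subs Y$ be a box,
let $W,W'\subs B_\alpha$ be non-empty and open, and let $t<t'$. If
$\varphi<t$ on $V\times W$ then $\varphi<t'$ on some box included in
$V\times W'$.
\end{claim}

\begin{proof}[Proof of the Claim]
Otherwise, by continuity, $\varphi\ge t'$ on $V\times W'$. In
particular, $W\cap W'=\empt$. Pick $d\in D\cap W$ and $d'\in D\cap W'$,
and take sets $E_k\subs B_\alpha$ for them as in Lemma \ref{lm:M}. Fix
$n\ge1$ with $E_{-n}\subs W$ and $E_n\subs W'$, and put
$\delta=(t'-t)/(4n+2)$.

By recursion on $\xi<\omega_1$ we choose a box $V_\xi\subs V$ and, for
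each $k$ with $|k|\le n$, a point
$y^k_\xi\in E_k\setm\{y^k_\zeta:\zeta<\xi\}$, an open set $W^k_\xi$
with $y^k_\xi\in W^k_\xi\subs B_\alpha$, and a rational $q^k_\xi$, such
that
\[
|\varphi-q^k_\xi|<\delta\quad\text{on }V_\xi\times W^k_\xi.
\]
To do this, treat the values of $k$ one after the other. If
$V'\subs V$ is the box reached so far then, by (A), $X$ has a point in
$V'\times(E_k\setm\{y^k_\zeta:\zeta<\xi\})$. Let $y^k_\xi$ be its
$\alpha$th coordinate. The continuity of $\varphi$ at this point gives
$q^k_\xi$, $W^k_\xi$, and a box inside $V'$ with which to continue.

As $Y$ is a product of separable spaces, the $\Delta$-system lemma
gives an uncountable $I\subs\omega_1$ such that the boxes $V_\xi$ with
$\xi\in I$ pairwise meet. We may also assume that $q^k_\xi=q^k$ for all
$\xi\in I$ and $|k|\le n$. By (b), for each $k$ with $-n\le k<n$ there
are $\xi,\zeta\in I$ such that $W^k_\xi$ meets $W^{k+1}_\zeta$. Then
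$V_\xi\times W^k_\xi$ and $V_\zeta\times W^{k+1}_\zeta$ have a common
point in $X$, so $|q^k-q^{k+1}|<2\delta$. Similarly, $q^{-n}<t+\delta$
because $W^{-n}_\xi$ meets $W$, and $q^n>t'-\delta$ because $W^n_\xi$
meets $W'$. Altogether $t'-t<(4n+2)\delta$, a contradiction.
\end{proof}

If $\varphi$ is not constant then there are $t<t'$ and boxes
$\prod W_\alpha$ and $\prod W'_\alpha$ in $B$ such that $\varphi<t$ on
the first and $\varphi>t'$ on the second. Let
$\alpha_1,\dots,\alpha_m$ be the indices with $W'_\alpha\ne B_\alpha$,
and choose $t<t_1<\dots<t_m=t'$. Starting from the first box, apply
Claim \ref{cl:move} to $\alpha_1,\dots,\alpha_m$ in turn. The $j$th
step moves the factor with index $\alpha_j$ into $W'_{\alpha_j}$, only
shrinks the other factors, and produces a box on which $\varphi<t_j$.
We end with a box inside $\prod W'_\alpha$ on which $\varphi<t'$. This
is impossible, since $X$ is dense.
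\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:Tych}]
Apply Lemma \ref{lm:power} to $M=[0,1]$ with $o=0$, the partition
$\tcal$ into singletons, $\jcal=\{\empt\}$, and $\sigma=\omega_1$. We
get a dense subspace $X$ of $[0,1]^{2^\kappa}$ that is almost
$2^\kappa$-resolvable but not $\cont^+$-resolvable. It suffices to show
that $X\cap B$ is connected for every basic open set $B$ whose factors
are intervals.

If not then, as $X$ is dense, there are disjoint non-empty open sets
$U_0,U_1\subs B$ that cover $X\cap B$. The set of points of $B$ with
only finitely many non-zero coordinates is convex and dense in $B$. It
is covered by $\overline{U_0}$ and $\overline{U_1}$ and meets both, so
it contains a point $y\in\overline{U_0}\cap\overline{U_1}$. The cube is
ccc, so each $\overline{U_i}$ is the closure of a countable union of
basic open sets. Hence $B$, $\overline{U_0}$, and $\overline{U_1}$ all
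depend on a countable set $S$ of coordinates. By (A) some $x\in X$
agrees with $y$ on $S$. Then
$x\in X\cap B\cap\overline{U_0}\cap\overline{U_1}$, so $x$ belongs to
neither $U_0$ nor $U_1$, a contradiction.
\end{proof}

We close with two remarks. By Costantini's theorem the spaces of
Theorem \ref{tm:T3} are $\omega$-resolvable, so the gap between
$\omega$-resolvability and $\omega_1$-resolvability exhibited in
\cite{d-forced} and \cite{JShS} also occurs, at every uncountable
dispersion character, among locally connected regular spaces. On the
other hand, the smallest space given by Theorem \ref{tm:T2} has size
$\cont$, and we do not know whether there is a countable counterexample
to Problem \ref{pr:pad} in ZFC.

\end{document}
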